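\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\PX}{\mathrm{PX}}
\newcommand{\mb}{\mathbf}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cd}[1]{\mathsf{#1}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
\Large{\textbf{A short determination of the symmetries of\\ the generalized Gardiner-Praeger graphs}}
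\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule

\begin{abstract}
The $\CPM$ graphs of Poto\v cnik and Wilson are tetravalent vertex- and edge-transitive graphs which generalize two families of Gardiner and Praeger. Miklavi\v c, \v Sparl and Wilson found their automorphism groups and decided which of them are half-arc-transitive and which are $2$-arc-transitive. The core of their proof is a case analysis of the cycles of lengths $6$ and $8$.

In this paper we give a short, computer-free proof of these results. The case analysis is replaced by an application of Sylow's theorem and one count of paths of length $4$, and the $2$-arc-transitive examples are recognized as quotients of the diamond crystal. The proof also answers the question on isomorphisms of $\CPM$ graphs that the three authors left open.
\end{abstract}

\hrule

\begin{quotation}
\noindent {\em \small Keywords: tetravalent; $\CPM$ graph; automorphism; half-arc-transitive; $2$-arc-transitive; diamond crystal}
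\end{quotation}

\section{Introduction}

A group of automorphisms of a graph is {\em half-arc-transitive} if it is transitive on the vertices and on the edges but not on the arcs. The graph itself is called half-arc-transitive if its full automorphism group is. For most constructions of tetravalent graphs of this kind a half-arc-transitive group is visible from the definition, and the real work lies in finding out whether there are further automorphisms.

The graphs studied here go back to Gardiner and Praeger~\cite{GarPra94}, who considered tetravalent arc-transitive graphs that become a cycle when an elementary abelian normal subgroup is factored out. Their work was completed by Kuzman, Malni\v c and Poto\v cnik~\cite{KuzMalPot18}. Poto\v cnik and Wilson~\cite{PotWil20} placed two of the Gardiner-Praeger families inside the larger family of graphs $\CPM(m,s,n;r)$. Each of these admits a half-arc-transitive group $G$ with vertex-stabilizers $\ZZ_2^s$. Miklavi\v c, \v Sparl and Wilson~\cite{MSW} then determined the full automorphism group for all $s \geq 2$. They proved that the graph is half-arc-transitive exactly when $2r^{2s} \neq \pm 2$ in $\ZZ_n$, and that $G$ is then the whole group. In the remaining cases $G$ has index $2$, except for the Praeger-Xu graphs~\cite{PraXu89}, which arise for $n = 4$, and for two infinite families of $2$-arc-transitive graphs.

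Most of the effort in~\cite{MSW} goes into the classification of the $2$-arc-transitive members, on which the other results depend. Following a method of Maru\v si\v c~\cite{Mar98}, the authors list the possible shapes of $6$-cycles and $8$-cycles and count the cycles of each shape through the different kinds of $2$-paths. One of the two families is shown to be $2$-arc-transitive by a verification with $32$ cases, and the groups of two small graphs are found by computer. We know of no other proof. There are general results on half-arc-transitive subgroups of tetravalent $2$-arc-transitive groups, such as the recent one of Li, Xia and Zhou~\cite{LiXiaZhou}, which rests on the classification of the possible vertex-stabilizers and on computation. We use none of them.
\medskip

We prove the results of~\cite{MSW} on automorphisms in full (see Theorem~\ref{the:main}), taking for granted only Sylow's theorem and the automorphism group of the $4$-cube. There are three steps. First, an isomorphism that respects the natural orientation acts on each coordinate separately, which makes all such isomorphisms easy to find (Section~\ref{sec:iso}). Second, in a $2$-arc-transitive $\CPM$ graph Sylow's theorem forces certain $4$-arcs into a common orbit, and for $n \neq 4$ this is impossible unless $s = 2$ and $2r^2 = \pm 2$ (Section~\ref{sec:4arcs}). Third, the graphs with these parameters are quotients of the diamond crystal by lattices, and such a quotient is $2$-arc-transitive when its lattice is invariant under $S_4$ (Section~\ref{sec:diamond}). This accounts for both families at once. As a by-product we answer~\cite[Question~9.3]{MSW} (see Theorem~\ref{the:iso}).

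Several ingredients are not ours. Alternating cycles and anchors come from~\cite{Mar98}. From~\cite{MSW} we take the group $G$, Lemma~\ref{le:orient}, the explicit isomorphisms in Sections~\ref{sec:CPM}, \ref{sec:iso} and~\ref{sec:aut}, the idea of comparing alternating cycles that lie $s$ levels apart, and the device of extending an arc to a distinguished closed walk. All that we need of these is proved below. The description of the diamond crystal as the maximal abelian cover of a dipole is classical (see~\cite{Sun08}).

\section{Notational conventions}

Graphs are simple and, apart from the diamond graph, finite. A {\em $t$-arc} is a walk of length $t$ that never returns along the edge it has just used. An {\em extension} of a $t$-arc is a $(t+1)$-arc beginning with it. A {\em $2$-path} is a $2$-arc considered up to reversal. Automorphisms act on the right, and two $t$-arcs are {\em equivalent} if some automorphism of the graph maps one to the other.

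In $\ZZ_n$ the formula $x = \pm y$ means that $x \in \{y,-y\}$, and $x \neq \pm y$ is its negation. The standard basis of $\ZZ_n^s$ is $\mb{e}_0, \ldots, \mb{e}_{s-1}$, and the components of $\mb{v} \in \ZZ_n^s$ are $v_0, \ldots, v_{s-1}$. Their subscripts are read modulo $s$.

\section{The $\CPM$ graphs}
\label{sec:CPM}

\begin{construction}[\cite{PotWil20}, in the notation of \cite{MSW}]
\label{con:CPM}
Take integers $m \geq 1$, $s \geq 2$, $n \geq 3$ and a unit $r$ of $\ZZ_n$ with $r^{ms} = \pm 1$. On the set of pairs $\la i;\mb{v}\ra$ with $i \in \ZZ_{ms}$ and $\mb{v} \in \ZZ_n^s$, join $\la i;\mb{v}\ra$ to the two vertices $\la i+1;\mb{v} \pm r^i\mb{e}_i\ra$. The connected component of $o = \la 0;\mb{0}\ra$ is $\CPM(m,s,n;r)$.
\end{construction}

We make two normalizations. If $n$ is even and $m$ is odd, then reduction of $i$ modulo $ms$ is a covering $\CPM(2m,s,n;r) \to \CPM(m,s,n;r)$. It is injective, because a walk that increases $i$ by $ms$ changes the parity of every component of $\mb{v}$. So we may assume that $m$ is even whenever $n$ is. Next, after dividing $v_\ell$ by $r^\ell$ for $0 \leq \ell < s$, the adjacency rule depends only on $q = r^s$. Until Theorem~\ref{the:main} we therefore work in the following setting.

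\begin{assumption}
\label{as}
Let $m \geq 1$, $s \geq 2$ and $n \geq 3$, with $m$ even if $n$ is even, and let $q \in \ZZ_n^*$ satisfy $q^m = \pm 1$. Put $N = ms$ and $k = n/\gcd(n,2)$, and let
$$
\mb{w}_{js+\ell} = q^j \mb{e}_\ell \qquad (j \in \ZZ,\ 0 \leq \ell < s).
$$
Let $\G = \G_q$ be the component of $o$ in the graph on $\ZZ_N \times \ZZ_n^s$ with adjacency $\la i;\mb{v}\ra \sim \la i+1;\mb{v} \pm \mb{w}_i\ra$, and let $A = \Aut(\G)$.
\end{assumption}

Note that $k$ is the additive order of $2$ in $\ZZ_n$, so that $k \geq 3$ unless $n = 4$. The vertices $\la i;\mb{v}\ra$ of $\G$ with a given $i$ form the {\em level} $V_i$. We orient the above edges from $\la i;\mb{v}\ra$ to $\la i+1;\mb{v} \pm \mb{w}_i\ra$ and give them the {\em label} $i$ mod $s$, which is the index of the component they change. A step of a walk goes {\em up} ($\up$) or {\em down} ($\dn$) according as it follows or opposes the orientation. The {\em displacement} of a walk from $\la i;\mb{v}\ra$ to $\la i';\mb{v}'\ra$ is $\mb{v}' - \mb{v}$.

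A $2$-arc with one step up and one step down is an {\em anchor}, and so is the corresponding $2$-path. Both steps of an anchor add the same vector. The {\em code} of a $t$-arc records, for each of its inner vertices, whether the $2$-arc centered there is an anchor ($\cd{a}$) or not ($\cd{n}$). A $t$-arc with code $\cd{aa}\cdots\cd{a}$ is {\em alternating}. Repeated alternating extension of an arc runs around an {\em alternating cycle}, of length $2k$.

A walk that climbs from $V_i$ to $V_{j+1}$, turns back along an anchor and then undoes its other steps returns to $V_i$ with displacement $\pm 2\mb{w}_j$. Call such a walk a {\em detour}. Detours, together with parity if $n$ is even, show that the vectors occurring in $V_i$ form one coset of $2\ZZ_n^s$. Thus $\G$ has $Nk^s$ vertices.

The maps $\la i;\mb{v}\ra \mapsto \la i;(\pm v_0 + 2a_0, \ldots, \pm v_{s-1} + 2a_{s-1})\ra$, with independent signs and $a_\ell \in \ZZ_n$, form a subgroup $K$ of $A$ which is transitive on each level. The stabilizer $T = K_o \cong \ZZ_2^s$ consists of the sign changes, and it acts regularly on the upward $s$-arcs starting at $o$. The map
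$$
\sigma \colon \la i;\mb{v}\ra \mapsto \la i+1;(qv_{s-1}+1, v_0, \ldots, v_{s-2})\ra
$$
is also an automorphism, since its linear part sends $\mb{w}_i$ to $\mb{w}_{i+1}$. It normalizes $K$, and $\sigma^N \in K$. Hence $G = K\la\sigma\ra$ is half-arc-transitive with $G_o = T$. This is the group of~\cite[Proposition~3.3]{MSW} in the new coordinates. The reflections $v_\ell \mapsto 2a - v_\ell$ give us the following.

\begin{lemma}
\label{le:reflect}
Suppose that a $t$-arc has no edge of label $\ell$, while its last vertex lies on two edges of label $\ell$. Then some element of $K$ fixes the $t$-arc pointwise and interchanges these two edges. In particular, the stabilizer in $K$ of an alternating $t$-arc, $t \geq 1$, interchanges its two non-alternating extensions. \qed
\end{lemma}

\begin{lemma}[compare {\cite[Proposition~5.4]{MSW}}]
\label{le:orient}
Let $G \leq B \leq A$. If $B$ is not transitive on $2$-arcs, then each element of $B$ preserves or reverses the orientation.
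\end{lemma}

\begin{proof}
The group $G$ has three orbits on $2$-paths: the non-anchors, the anchors of shape $\up\dn$ and the anchors of shape $\dn\up$. It also reverses each anchor. Suppose that an element of $B$ maps an anchor to a non-anchor. The other two edges at the middle vertex form an anchor of the other shape, which is then mapped to a non-anchor too. So $B$ is transitive on $2$-paths, and hence on $2$-arcs, a contradiction. Thus each element of $B$ permutes the anchors. It therefore preserves the orientation of an edge if and only if it preserves that of any adjacent edge, and $\G$ is connected.
\end{proof}

\section{Isomorphisms respecting the orientation}
\label{sec:iso}

\begin{proposition}
\label{pro:oriented}
Let $q$ and $q'$ satisfy Assumption~\ref{as} for the same $m$, $s$ and $n$.
\begin{itemize}\itemsep = 0pt
\item[(i)] If $n = 4$, then $\G$ has exactly $N2^N$ orientation-preserving automorphisms.
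\item[(ii)] If $n \neq 4$, then the group of orientation-preserving automorphisms of $\G$ is $G$.
\item[(iii)] An orientation-preserving isomorphism $\G_q \to \G_{q'}$ exists if and only if either $q' = \pm q$, or $2q' = \pm 2q$ and $4 \mid m$.
\end{itemize}
\end{proposition}

\begin{proof}
An orientation-preserving isomorphism $\varphi \colon \G_q \to \G_{q'}$ shifts all levels by the same amount. Composing with a power of $\sigma$, we may assume that it preserves levels, and hence labels.

Fix a label $\ell$, $0 \leq \ell < s$, and delete all edges with this label. The graph falls into $m$ parts $U_j = V_{(j-1)s+\ell+1} \cup \cdots \cup V_{js+\ell}$, $j \in \ZZ_m$. On $U_j$ the component $v_\ell$ ranges over $j + 2\ZZ_n$, and detours show that two vertices of $U_j$ are still connected if and only if they have the same $v_\ell$. So on $U_j$ the map $\varphi$ acts on $v_\ell$ by a permutation $f_j$ of $j + 2\ZZ_n$. As $\varphi$ preserves the deleted edges,
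\begin{equation}
\label{eq:f}
\{f_{j+1}(x+q^j),\, f_{j+1}(x-q^j)\} = \{f_j(x)+q'^j,\, f_j(x)-q'^j\} \qquad (x \in j + 2\ZZ_n)
\end{equation}
for all $j$. Conversely, if for each label we choose a sequence $f_0, f_1, \ldots$ of period $m$ satisfying \eqref{eq:f}, we obtain an isomorphism preserving levels and orientation.

If $n = 4$, both sides of \eqref{eq:f} are the whole set $j+1+2\ZZ_4$. There are thus $2^m$ choices for each label, which proves (i). Here $q' = \pm q$, so (iii) is trivial.

Let $n \neq 4$. Then \eqref{eq:f} says that $f_j$ and $f_{j+1}$ are the restrictions, to the two bipartition classes, of an isomorphism between cycles of length $2k \geq 6$. Hence $f_j$ determines $f_{j+1}$. Taking $j = 0$ we also get a sign $\delta$ such that $f_0(x+2) = f_0(x) + 2\delta$ and $f_1(x+2) = f_1(x) + 2\delta$ for all admissible $x$. In particular $f_0(x) = \delta x + 2a$ for some $a$. If $q' = q$, the only solution starting with this $f_0$ is $f_j(x) = \delta x + 2a$. So $\varphi \in K$, which proves (ii).

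In general $f_1(x+2q) - f_1(x) = 2\delta q$, and by \eqref{eq:f} for $j = 1$ this difference is $\pm 2q'$. So $2q' = \pm 2q$ is necessary in (iii). If $q' = \pm q$ the two graphs are equal. Otherwise we may assume that $q' = q + n/2$. Then $4 \mid n$, as $q$ and $q'$ are both odd, and $q'^j = q^j + jn/2$. Composing with an element of $K$, we may take $f_0$ to be the identity, and then the only solution of \eqref{eq:f} is $f_j(x) = x + \binom{j}{2}\frac{n}{2}$. As $m$ is even, it has period $m$ if and only if $4 \mid m$.
\end{proof}

\begin{corollary}
\label{cor:reverse}
The graph $\G$ has an orientation-reversing automorphism if and only if $2q^2 = \pm 2$.
\end{corollary}

\begin{proof}
The edges above level $js+\ell$ of $\G_q$ add $\pm q^j\mb{e}_\ell$, and those below level $-(js+\ell)$ of $\G_{q^{-1}}$ add $\pm q^{j+1}\mb{e}_{s-1-\ell}$. Hence
\begin{equation}
\label{eq:psi}
\psi \colon \la i;\mb{v}\ra \mapsto \la -i;(qv_{s-1}, \ldots, qv_1, qv_0)\ra
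\end{equation}
is an orientation-reversing isomorphism $\G_q \to \G_{q^{-1}}$. By Proposition~\ref{pro:oriented}(iii), the required automorphism thus exists if and only if $q^2 = \pm 1$, or $2q^2 = \pm 2$ and $4 \mid m$. The divisibility condition is automatic. Indeed, if $2q^2 = \pm 2$ and $q^2 \neq \pm 1$, then $4 \mid n$ and $q^2 = n/2 \pm 1$. So $q^4 = 1$, and $q^m = \pm 1$ with $m$ even forces $4 \mid m$.
\end{proof}

\section{The $4$-arcs}
\label{sec:4arcs}

We say that $\G$ is of {\em diamond type} if $s = 2$ and $2q = \pm 2$. In this section we show that, for $n \neq 4$, no other $\CPM$ graph is $2$-arc-transitive.

The first and last steps of a $4$-arc with code $\cd{nan}$ add either the same vector or opposite vectors. We call the $4$-arc {\em wide} in the first case and {\em narrow} in the second. If $N \geq 3$, then a $4$-arc with both ends in one level has two steps up and two steps down, or else $N = 4$ and all its steps go the same way. Table~\ref{tab} lists these $4$-arcs.

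\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
shape & code & displacement & $4$-arcs per choice of signs \\ \hline\hline
$\up\dn\up\dn$ & $\cd{aaa}$ & $\pm 4\mb{w}_i$ & 1 \\
$\dn\up\dn\up$ & $\cd{aaa}$ & $\pm 4\mb{w}_{i-1}$ & 1 \\ \hline
$\up\up\dn\dn$ & $\cd{nan}$, narrow & $\pm 2\mb{w}_{i+1}$ & 2 \\
$\dn\dn\up\up$ & $\cd{nan}$, narrow & $\pm 2\mb{w}_{i-2}$ & 2 \\ \hline
$\up\up\dn\dn$ & $\cd{nan}$, wide & $\pm 2\mb{w}_{i} \pm 2\mb{w}_{i+1}$ & 1 \\
$\up\dn\dn\up$, $\dn\up\up\dn$ & $\cd{ana}$ & $\pm 2\mb{w}_{i-1} \pm 2\mb{w}_{i}$ & 2 (one of each shape) \\
$\dn\dn\up\up$ & $\cd{nan}$, wide & $\pm 2\mb{w}_{i-2} \pm 2\mb{w}_{i-1}$ & 1 \\ \hline
$\up\up\up\up$, $\dn\dn\dn\dn$ ($N = 4$) & $\cd{nnn}$ & $\pm\mb{w}_0 \pm \mb{w}_1 \pm \mb{w}_2 \pm \mb{w}_3$ & 2 (one of each shape) \\ \hline
\end{tabular}
\end{center}
\caption{The $4$-arcs that start at a given vertex of $V_i$ and end in $V_i$, for $N \geq 3$.}
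\label{tab}
\end{table}

\begin{lemma}
\label{le:count}
Suppose that $n \neq 4$ and that $\G$ is not of diamond type. Then no $4$-arc with code $\cd{ana}$ is equivalent to a wide $4$-arc.
\end{lemma}

\begin{proof}
We have $N \geq 3$, since $N = 2$ would give $s = 2$ and $q = \pm 1$. For $i \in \{0,1,2\}$ let $\mu_i$ be the number of $4$-arcs from a vertex of $V_i$ to $V_i$ with displacement $\mb{d} = 2\mb{w}_0 + 2\mb{w}_1$. Using $G$ we can move any $4$-arc with code $\cd{ana}$ to one counted by $\mu_1$, and any wide $4$-arc to one counted by $\mu_0$ or $\mu_2$. The number of $4$-arcs joining two vertices is invariant under automorphisms, so it suffices to prove that $\mu_0 = \mu_2 = \mu_1 - 1$.

The first four rows of Table~\ref{tab} contribute nothing, as $\mb{d}$ has two nonzero components. The last row contributes the same amount to each $\mu_i$. The other rows require $\pm 2\mb{w}_j \pm 2\mb{w}_{j+1} = \mb{d}$ with $-2 \leq j \leq 2$. This forces $j = 0$: for $s \geq 3$ by comparing labels, and for $s = 2$ because any other $j$ involves $\mb{w}_{-1}$ or $\mb{w}_2$ and gives $2q = \pm 2$. The signs are then determined, as $n \neq 4$. So these rows contribute $1$, $2$ and $1$ to $\mu_0$, $\mu_1$ and $\mu_2$, respectively.
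\end{proof}

\begin{lemma}
\label{le:Sylow}
If $\G$ is $2$-arc-transitive, then some $4$-arc with code $\cd{ana}$ is equivalent to a $4$-arc that is alternating or wide.
\end{lemma}

\begin{proof}
Let $\zeta \in T$ be the map $\la i;\mb{v}\ra \mapsto \la i;-\mb{v}\ra$. A $4$-arc with midpoint $o$ that is reversed by $\zeta$ has an anchor in the middle, and its first and last steps add the same vector. It is thus alternating or wide. We therefore only need a conjugate of $\zeta$ in $A_o$ that reverses a $4$-arc with midpoint $o$ and code $\cd{ana}$.

The group $A_o$ induces $A_4$ or $S_4$ on the four neighbors of $o$, and $\zeta$ induces a double transposition. Let $W \trianglelefteq A_o$ be the preimage of the normal Klein four-group. By $2$-transitivity, some conjugate of $\zeta$ in $A_o$ interchanges an upper neighbor $x$ of $o$ with a lower neighbor $x'$. Let $P$ be a Sylow $2$-subgroup of $A_o$ containing $T$. Then $P \cap W$ is a Sylow $2$-subgroup of $W$, so we can conjugate this element further, within $W$, to an element $\beta \in P$. Since the Klein group is abelian, $\beta$ still interchanges $x$ and $x'$.

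Let $(o,x,y)$ and $(o,x',y')$ be anchors. The $2$-group $P_x$ induces a group of order at most $2$ on the three neighbors of $x$ other than $o$. By Lemma~\ref{le:reflect} it contains an element of $T$ that fixes $y$ and interchanges the other two. So $y$ is the only one of the three fixed by $P_x$, and the same holds for $y'$ and $P_{x'}$. As $\beta$ conjugates $P_x$ to $P_{x'}$, it maps $y$ to $y'$. Thus the involution $\beta$ reverses $(y',x',o,x,y)$, which has code $\cd{ana}$.
\end{proof}

\begin{proposition}
\label{pro:diamondtype}
If $n \neq 4$ and $\G$ is $2$-arc-transitive, then $\G$ is of diamond type.
\end{proposition}

\begin{proof}
Suppose not. By the two lemmas, $\G$ is not $4$-arc-transitive, and some $4$-arc with code $\cd{ana}$ is equivalent to an alternating one. Let $t \in \{2,3\}$ be maximal such that $\G$ is $t$-arc-transitive. The stabilizer in $A$ of a $t$-arc is intransitive on its three extensions. By Lemma~\ref{le:reflect} it fixes exactly one of them, which we call {\em straight}. The straight $(t+1)$-arcs form one $A$-orbit, and an extension of an alternating $t$-arc is straight if and only if it is alternating. In particular, the reverse of a straight $(t+1)$-arc is straight.

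If $t = 2$, then code $\cd{aa}$ is straight and code $\cd{an}$ is not, so $\cd{ana}$ cannot be equivalent to $\cd{aaa}$. Hence $t = 3$. Up to reversal the $4$-arcs with code $\cd{ana}$ form one $G$-orbit, so they are all straight. Moreover, repeated straight extension of any $3$-arc runs around a cycle of length $2k$, because it does so for an alternating $3$-arc. We apply this twice.

A $3$-arc with code $\cd{na}$ has one wide extension, one narrow extension and one with code $\cd{naa}$. The first is not straight by Lemma~\ref{le:count}, and the third is not since its reverse $\cd{aan}$ is not. So the narrow $4$-arcs are straight. Now consider the $8$-cycle of shape $\up\up\dn\dn\up\up\dn\dn$ starting at $o$ whose steps add
$$
\mb{w}_0,\ \mb{w}_1,\ \mb{w}_1,\ -\mb{w}_0,\ -\mb{w}_0,\ -\mb{w}_1,\ -\mb{w}_1,\ \mb{w}_0.
$$
Each of its $4$-arcs is narrow or has code $\cd{ana}$. Hence $2k = 8$, that is, $n = 8$.

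Since code $\cd{ana}$ is straight, code $\cd{ann}$ and its reverse $\cd{nna}$ are not. So the straight extension of an upward $3$-arc is upward, and we obtain an upward cycle of length $8$. Thus $s \mid 8$. If $s \geq 4$, then by Lemma~\ref{le:reflect} the two upward extensions of an upward $3$-arc are interchanged by its stabilizer, and neither is straight. So $s = 2$. But every unit $q$ of $\ZZ_8$ satisfies $2q = \pm 2$, and so $\G$ is of diamond type after all.
\end{proof}

\section{Quotients of the diamond graph}
\label{sec:diamond}

Let $\eps_1, \ldots, \eps_4$ be the standard basis of $\ZZ^4$ and let $L$ be the lattice of vectors in $\ZZ^4$ with sum $0$. The {\em diamond graph} $\D$ has as vertices the vectors with sum $0$ or $1$, and each $\mb{u} \in L$ is joined to $\mb{u} + \eps_a$ by an edge of {\em color} $a \in \{1,2,3,4\}$. The lattice $L$ acts on $\D$ by color-preserving translations, and $S_4$ acts by permuting coordinates and colors. For distinct $a,b,c$, each walk with color sequence $abcabc$ is closed.

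Throughout this section $\G$ is of diamond type. Replacing $q$ by $-q$ does not change $\G$, so we may write $q = 1+h$, where either $h = 0$, or $4 \mid n$ and $h = n/2$. Put $\gamma = \binom{m}{2}h \in \ZZ_n$, and note that $2\gamma = 0$.

\begin{lemma}
\label{le:lattice}
We have $\G \cong \D/\Lambda$, where
$$
\Lambda = \{\mb{u} \in L \colon u_1 + u_2 = mt \text{ and } u_1 - u_2 \equiv u_3 - u_4 \equiv t\gamma \!\!\pmod{n} \text{ for some } t \in \ZZ\}.
$$
The lattice $\Lambda$ is $S_4$-invariant if and only if
\begin{equation}
\label{eq:cubic}
m = k \quad \text{and} \quad \gamma \equiv k \pmod{n},
\end{equation}
and in this case $\Lambda = kL$.
\end{lemma}

\begin{proof}
Put $\gamma_j = \binom{j}{2}h$ for $j \in \ZZ$. For a vertex $\mb{u}$ of $\D$ let $i = u_1 + u_2 - u_3 - u_4$ and define
$$
\pi(\mb{u}) = \la i;\,(u_1 - u_2 + \gamma_{\lceil i/2 \rceil},\ u_3 - u_4 + \gamma_{\lfloor i/2 \rfloor})\ra.
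$$
The edges of colors $1$ and $2$ join $i = 2j$ to $i = 2j+1$ and change $u_1 - u_2$ by $\pm 1$. Those of colors $3$ and $4$ join $i = 2j+1$ to $i = 2j+2$ and change $u_3 - u_4$ by $\pm 1$. Since $\pm 1 + \gamma_{j+1} - \gamma_j = \pm 1 + jh = \pm q^j$, the map $\pi$ is a covering $\D \to \G$. Since $mh = 0$, we have $\gamma_{j+m} = \gamma_j + \gamma$, and so $\pi(\mb{u}) = \pi(\mb{u}')$ if and only if $\mb{u}' - \mb{u} \in \Lambda$. This proves the first claim, and counting vertices gives $[L:\Lambda] = mk^2$.

If \eqref{eq:cubic} holds, then $\Lambda$ contains the generators $k(\eps_1-\eps_2)$, $k(\eps_3-\eps_4)$ and $k(\eps_1-\eps_3)$ of $kL$. Both lattices have index $k^3$ in $L$, so $\Lambda = kL$, which is $S_4$-invariant.

Conversely, let $\Lambda$ be $S_4$-invariant. Observe that $x(\eps_1 - \eps_2) \in \Lambda$ if and only if $k \mid x$. Hence $k(\eps_1-\eps_3) \in \Lambda$, that is, $k = mt$ and $k \equiv t\gamma \pmod{n}$ for some $t$. This $t$ is odd: for odd $n$ because $t \mid k$, and for even $n$ because $k \not\equiv 0 \pmod{n}$. Now take $\mb{u} \in \Lambda$ with $u_1 + u_2 = m$; it exists because the residue class $\gamma$ contains an integer with the parity of $m$. Each vector $(u_a - u_b)(\eps_1 - \eps_2)$ is a difference of two permutations of $\mb{u}$, so all $u_a$ are congruent modulo $k$. Thus $k$ divides $u_1 + u_2 - u_3 - u_4 = 2m$. It follows that $t = 1$, which is \eqref{eq:cubic}.
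\end{proof}

The edge-coloring of $\D$ passes to $\G$, where each vertex lies on one edge of each color.

\begin{lemma}
\label{le:colors}
If $n \neq 4$ and $\G$ is $2$-arc-transitive, then every automorphism of $\G$ permutes the four color classes.
\end{lemma}

\begin{proof}
The four anchors starting at a vertex of $V_i$ have distinct displacements $\pm 2\mb{w}_i$, $\pm 2\mb{w}_{i-1}$, each with one nonzero component, while a non-anchor changes two components. So no anchor lies on a $4$-cycle, and therefore $\G$ has no $4$-cycles. It follows that $N \neq 2$, and that $q \neq \pm 1$ if $N = 4$, since otherwise upward steps adding $\mb{e}_0, \mb{e}_1, -\mb{e}_0, -\mb{e}_1$ would form a $4$-cycle. By Table~\ref{tab}, the only $4$-arcs from $o$ to $\la 0;2\mb{e}_0\ra$ are then two narrow ones of shape $\dn\dn\up\up$ and, if $k = 3$, one of shape $\up\dn\up\dn$. They begin with different edges. So each extension of the anchor from $\la 0;2\mb{e}_0\ra$ to $o$ lies on at most one $6$-cycle. By $2$-arc-transitivity, {\em every $3$-arc lies on at most one $6$-cycle}.

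Fix a vertex $x$, and write $ab$ for the $2$-arc from $x$ with colors $a$, $b$. Call $ab$ and $cd$, where $a \neq c$, {\em linked} if they lie on a common $6$-cycle. By the above, for each $c \neq a$ the $2$-arc $ab$ is linked to at most one $2$-arc starting with $c$. The $6$-cycles with colors $bacbac$ link $ab$ to $cb$ whenever $a,b,c$ are distinct. These links form four disjoint triangles $\Delta_b = \{ab \colon a \neq b\}$, and they leave room only for further links between $ab$ and $ba$. Such links lie in no triangle. So the $\Delta_b$ are the only triples of pairwise linked $2$-arcs, and $\Delta_b$ is the one that avoids the edge of color $b$ at $x$.

Let $g \in A$ permute the colors at $x$ by $\theta \in S_4$. Then $g$ maps the triple $\Delta_b$ at $x$ to the triple $\Delta_{b^\theta}$ at $x^g$. Hence it permutes the colors by $\theta$ at each neighbor of $x$ as well, and by connectedness at every vertex.
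\end{proof}

\begin{proposition}
\label{pro:diamond}
Let $\G$ be of diamond type with $n \neq 4$. Then $\G$ is $2$-arc-transitive if and only if \eqref{eq:cubic} holds. In this case $\G \cong \D/kL$, and $A_o$ acts faithfully as $S_4$ on the neighbors of $o$.
\end{proposition}

\begin{proof}
If \eqref{eq:cubic} holds, then $S_4$ acts on $\G \cong \D/kL$, fixing $o$ and permuting its neighbors arbitrarily. As $\G$ is vertex-transitive, it is $2$-arc-transitive.

Conversely, let $\G$ be $2$-arc-transitive. Then $A_o$ induces on the neighbors of $o$ a $2$-transitive group containing a transposition from $T$, that is, $S_4$. A walk from $o$ is determined by its color sequence, so by Lemma~\ref{le:colors} this action is faithful. By the same lemma, every permutation of the colors takes closed walks at $o$ to closed walks. These are the images of the walks in $\D$ from $\mb{0}$ to $\Lambda$. Hence $\Lambda$ is $S_4$-invariant, and Lemma~\ref{le:lattice} applies.
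\end{proof}

\section{The automorphism group of the $\CPM$ graphs}
\label{sec:aut}

It remains to consider $n = 4$. The Praeger-Xu graph $\PX(N,s)$ has vertex set $\ZZ_N \times \{0,1\}^s$, with $(i;x_0,\ldots,x_{s-1})$ joined to $(i+1;x_1,\ldots,x_{s-1},y)$ for $y \in \{0,1\}$. Its automorphism group was found in~\cite{PraXu89}, but what we need follows at once from Section~\ref{sec:iso}.

\begin{proposition}
\label{pro:n=4}
Let $n = 4$. Then $\G \cong \PX(N,s)$ and $\G$ is arc-transitive. If $N = 4$, then $\G$ is the $4$-cube, which is $2$-arc-transitive with $A_o \cong S_4$. Otherwise $\G$ is not $2$-arc-transitive and $|A_o| = 2^{N-s+1}$.
\end{proposition}

\begin{proof}
Take $v_\ell \in \{0,1,2,3\}$. The parity of $v_\ell$ is determined by the level, so the map $\la i;\mb{v}\ra \mapsto (i;\lfloor v_i/2 \rfloor, \ldots, \lfloor v_{i+s-1}/2 \rfloor)$ is a bijection onto the vertex set of $\PX(N,s)$. It preserves adjacency, because $v_i \pm 1$ are the two residues of the other parity. Arc-transitivity follows from Corollary~\ref{cor:reverse}.

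If $N = 4$, then $m = s = k = 2$, and Lemma~\ref{le:lattice} with $h = 2$ gives $\G \cong \D/2L$. Reduction modulo $2$ identifies this graph with the $4$-cube. If $N > 4$, then the ends of a non-anchor have just one common neighbor, while each anchor lies on an alternating $4$-cycle. So $\G$ is not $2$-arc-transitive. Lemma~\ref{le:orient}, Proposition~\ref{pro:oriented}(i) and Corollary~\ref{cor:reverse} now give $|A| = 2N2^N$, and $\G$ has $N2^s$ vertices.
\end{proof}

We now drop the normalizations and return to the original parameters.

\begin{theorem}[Miklavi\v c, \v Sparl and Wilson~\cite{MSW}]
\label{the:main}
Let $\G = \CPM(m,s,n;r)$ be as in Construction~\ref{con:CPM} and let $G$ be the half-arc-transitive group of Section~\ref{sec:CPM}.
\begin{itemize}\itemsep = 0pt
\item[(a)] The graph $\G$ is $2$-arc-transitive if and only if $s = 2$ and one of the following holds:
\begin{itemize}\itemsep = 0pt
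\item[(i)] $n = 4$ and $m = 1$;
\item[(ii)] $n = m$ is odd and $r^2 = \pm 1$;
\item[(iii)] $n = 2m$, $m \equiv 2 \pmod{4}$ and $1 + r^2 = m$ in $\ZZ_n$.
\end{itemize}
The vertex-stabilizers are then isomorphic to $S_4$, so $\G$ is not $3$-arc-transitive, and $\Aut(\G) = \la G,\nu\ra$ for every automorphism $\nu$ that neither preserves nor reverses the orientation.
\item[(b)] The graph $\G$ is half-arc-transitive if and only if $2r^{2s} \neq \pm 2$, and is arc-transitive otherwise. In the half-arc-transitive case $\Aut(\G) = G$, with vertex-stabilizers $\ZZ_2^s$.
\item[(c)] If $n \neq 4$ and $\G$ is arc-transitive but not $2$-arc-transitive, then the vertex-stabilizers have order $2^{s+1}$, and $\Aut(\G) = \la G,\eta\ra$ for every orientation-reversing automorphism $\eta$.
\item[(d)] If $n = 4$, then $\G \cong \PX(Ms,s)$, where $M = \mathrm{lcm}(2,m)$. Unless $\G$ is $2$-arc-transitive, the vertex-stabilizers have order $2^{s(M-1)+1}$.
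\end{itemize}
\end{theorem}

\begin{proof}
Let $M = \mathrm{lcm}(2,m)$ if $n$ is even and $M = m$ otherwise. Then $\G \cong \G_q$ with $q = r^s$ and with $M$ in place of $m$. Part (d) is Proposition~\ref{pro:n=4}. That proposition also shows that for $n = 4$ the graph is $2$-arc-transitive exactly when $s = 2$ and $m \in \{1,2\}$, which are the cases (i) and (iii) with $n = 4$.

Let $n \neq 4$. By Propositions~\ref{pro:diamondtype} and~\ref{pro:diamond}, $\G$ is $2$-arc-transitive if and only if $s = 2$, $r^2 = \pm(1+h)$ with $h$ as in Section~\ref{sec:diamond}, $M = k$ and $\binom{M}{2}h \equiv k \pmod{n}$. For odd $n$ this is (ii). For even $n$ it says that $h = n/2 = M \equiv 2 \pmod{4}$ and $r^2 = M \pm 1$. Then $q^2 = 1$ and $q \neq \pm 1$, so $q^m = \pm 1$ shows that $m$ is even and $m = M$. As $r^2 \equiv 1 \pmod{4}$, the condition is exactly (iii).

In all the $2$-arc-transitive cases we have seen that $A_o$ acts faithfully as $S_4$ on the neighbors of $o$. It cannot be transitive on the $36$ $3$-arcs starting at $o$. By Lemma~\ref{le:orient} the group $\la G,\nu\ra$ is $2$-arc-transitive. Its stabilizer of $o$ is thus a $2$-transitive subgroup of $S_4$ containing a transposition, and so $\la G,\nu\ra = A$. This proves (a).

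If $2q^2 = \pm 2$, then $\G$ is arc-transitive by Corollary~\ref{cor:reverse}. This covers $n = 4$ and all graphs of diamond type. If $n \neq 4$ and $\G$ is not $2$-arc-transitive, then Lemma~\ref{le:orient}, Proposition~\ref{pro:oriented}(ii) and Corollary~\ref{cor:reverse} show that $[A:G] = 2$ when $2q^2 = \pm 2$ and that $A = G$ otherwise. Parts (b) and (c) follow.
\end{proof}

\begin{remark}
Theorem~\ref{the:main} comprises Theorems 7.3, 8.1 and 8.3 and Corollary 8.4 of~\cite{MSW}. The extra generators named there are instances of our $\nu$ and $\eta$. For $\nu$ one may take the automorphism of $\D/kL$ that interchanges the second and third coordinates. The formula for $n = 4$ in~\cite[Corollary~8.4]{MSW} is to be read with $m$ even, as in~\cite[Proposition~5.2]{MSW}, which is why (d) involves $M$.
\end{remark}

\section{Isomorphisms and concluding remarks}

Proposition~\ref{pro:oriented} was stated for two graphs, and so it also tells us when a change of $r$ gives an isomorphic graph.

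\begin{theorem}
\label{the:iso}
Let $m,s,n,r$ and $m,s,n,r'$ be as in Construction~\ref{con:CPM}, with $m$ even if $n$ is even. Then $\CPM(m,s,n;r) \cong \CPM(m,s,n;r')$ if and only if some $p \in \{(r^{-1}r')^s, (rr')^s\}$ satisfies either $p = \pm 1$, or $2p = \pm 2$ and $4 \mid m$.
\end{theorem}

\begin{proof}
Put $q = r^s$ and $q' = r'^s$. By Proposition~\ref{pro:oriented}(iii) and the map \eqref{eq:psi}, the condition says that there is an isomorphism $\G_q \to \G_{q'}$ which preserves or reverses the orientation. So it is sufficient. Conversely, let the graphs be isomorphic. If they are $2$-arc-transitive, then $q' = \pm q$ by Theorem~\ref{the:main}(a). If not, then by Lemma~\ref{le:orient} the non-anchors of each graph form the only orbit of its automorphism group that contains more than half of the $2$-paths. Any isomorphism therefore maps anchors to anchors, and so it preserves or reverses the orientation.
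\end{proof}

In~\cite[Question~9.3]{MSW} it is asked whether the two graphs must be non-isomorphic when $4 \mid n$, $m \equiv 2 \pmod{4}$ and neither $(r^{-1}r')^s$ nor $(rr')^s$ equals $\pm 1$. Theorem~\ref{the:iso} shows that they must. By~\cite[Propositions~4.2 and~9.2]{MSW} this was the last undecided case of the isomorphism problem considered there.

We close by noting that the Sylow argument of Lemma~\ref{le:Sylow} uses only the action of $T$ on the $2$-arcs starting at $o$. It may therefore be useful for other tetravalent graphs with a half-arc-transitive group whose vertex-stabilizers are elementary abelian of order at least $4$, for instance among the covers of doubled cycles in~\cite{KuzMalPot18}.

\end{document}
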